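\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\wM}{\widetilde{M}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lem}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof that holonomy $\Gtwo$ does not imply formality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent L.~Mart\'in-Merch\'an showed that a compact, simply connected manifold with holonomy $\Gtwo$ can fail to be formal. We give a short proof of her theorem with a different example, the resolution of a flat orbifold with four singular $3$-tori. A single constant $3$-form detects a non-zero triple Massey product, and the cohomology algebra is not needed. The example has $b_2=4$, which is the least possible value.
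\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Compact K\"ahler manifolds are formal, by a theorem of P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan \cite{DGMS}. M.~Amann and V.~Kapovitch obtained the same conclusion for positive quaternionic-K\"ahler manifolds, and recorded the conjecture that it holds for all compact simply connected manifolds with special holonomy \cite[Conjecture 2]{AK}.

For holonomy $\Gtwo$, where the first compact examples are due to D.~D.~Joyce \cite{J1,J2}, several results pointed in that direction. Most triple Massey products vanish \cite{CKT}, and M.~Amann and I.~A.~Taimanov verified formality for one of Joyce's manifolds (see \cite[Theorem 3]{Ta}). Improving on work of G.~R.~Cavalcanti \cite{Ca}, D.~Crowley and J.~Nordstr\"om showed that a compact simply connected manifold with holonomy $\Gtwo$ and $b_2\leq 3$ is formal \cite[Theorem 1.14]{CN}.

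The conjecture was disproved by L.~Mart\'in-Merch\'an \cite{MM1}, with a manifold that has $(b_2,b_3)=(11,16)$. She later expressed the mechanism as a criterion on linking numbers of the singular locus of an orbifold \cite[Proposition 20]{MM2}. Her manifold is also the starting point of Y.~Bazaikin's non-formal $\mathrm{Spin}(7)$ manifold \cite{Ba}. The first assertion below is her theorem, and our purpose is to give it a simpler proof. The second shows that the bound of Crowley and Nordstr\"om is sharp.

\begin{theorem}\label{theo:main}
There is a compact, simply connected $7$-manifold that carries a metric with holonomy $\Gtwo$ and is not formal. It can be chosen with $(b_2,b_3)=(4,16)$.
\end{theorem}

Our manifold $\wM$ resolves the quotient $X$ of $\R\times T^6$ by a group generated by two involutions. The singular locus of $X$ is a union of four $3$-tori $N_1,\dots,N_4$ with product neighborhoods. Non-formality comes from two facts:
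\begin{enumerate}
\item For suitable orientations, the cycles $N_1-N_2$ and $N_3-N_4$ are null-homologous in $X$ over $\R$.
\item Their linking number is not zero.
\end{enumerate}
Both are read off from one constant $3$-form on $T^6$ (Lemma \ref{lem:u}).

The proof in \cite{MM1} uses a group of order $32$ and ten singular components, each a quotient of a torus. It determines the cohomology algebra of the resolution and the Poincar\'e duals of the oriented components, and then averages a primitive built from an explicit cobordism. Here Lemma \ref{lem:u} takes the place of the Poincar\'e duals and the cobordism. Since the form in that lemma vanishes on $N_4$, no cancellation can occur, and we never have to fix an orientation or a normalization. The cohomology algebra is avoided by pairing the Massey product with a fourth class. As in \cite{MM1}, the metric is supplied by the theorem of Joyce and S.~Karigiannis \cite{JK}. No result of \cite{MM1,MM2} is used.

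Several ideas are borrowed. Turning linked singular components into a Massey product of exceptional classes is Mart\'in-Merch\'an's idea, and our last step is a variant of her criterion. Primitives given by a step function times a Thom form also occur in \cite{MM1}. Removing the indeterminacy by pairing with a fourth class is a standard device; compare \cite{CN} and \cite[Lemma 2.1]{Ba}. The orbifold follows the pattern of Joyce's dihedral examples in \cite{J2}, and we do not know whether this particular one has been written down before. Our contribution is the choice of orbifold and the computation that it allows.

Section \ref{sec:manifold} contains the construction of $\wM$, together with its fundamental group and holonomy. Section \ref{sec:nonformality} contains the Betti numbers and the Massey product. Cohomology is taken with real coefficients; a space that is non-formal over $\R$ is also non-formal over $\mathbb Q$.

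\section{A holonomy $\Gtwo$ manifold from two involutions}\label{sec:manifold}

Let $T^6=\R^6/\Z^6$ and define the isometric involutions
\[
\alpha(x)=(x_2,x_1,x_4,x_3,x_5,-x_6),\qquad \beta(x)=(x_1,x_3,x_2,-x_4,x_6,x_5).
\]
In the complex coordinates $z_1=x_1+ix_4$, $z_2=x_2-ix_3$, $z_3=x_6+ix_5$ they read
\[
\alpha(z)=(\bar z_2,\bar z_1,-\bar z_3),\qquad \beta(z)=(\bar z_1,-i\bar z_2,i\bar z_3).
\]
Thus both send $\omega=\frac i2\sum_k dz_k\wedge d\bar z_k$ to $-\omega$, and $\Theta=dz_1\wedge dz_2\wedge dz_3$ to $\overline\Theta$. It follows that the flat $\Gtwo$ structure $\varphi=dt\wedge\omega+\mathrm{Re}\,\Theta$ on $\R\times T^6$ is preserved by
\[
\hat\alpha(t,x)=(-t,\alpha(x)),\qquad \hat\beta(t,x)=(2-t,\beta(x)).
\]
We set $G=\la\hat\alpha,\hat\beta\ra$ and $X=(\R\times T^6)/G$. A \emph{form on $X$} means a $G$-invariant form on $\R\times T^6$.

The group $G$ acts faithfully on the $t$-axis as the infinite dihedral group, with fundamental domain $[0,1]$. Hence $X$ is compact and is covered by the open sets
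\[
X_0=\big((-\tfrac23,\tfrac23)\times T^6\big)/\hat\alpha,\qquad X_1=\big((\tfrac13,\tfrac53)\times T^6\big)/\hat\beta,\qquad\text{with}\quad X_0\cap X_1=(\tfrac13,\tfrac23)\times T^6.
\]

\subsection{Singular locus}\label{sec:sing}

Consider the homomorphisms $P,Q\colon T^6\to T^3=\R^3/\Z^3$,
\[
P(x)=(x_1-x_2,\;x_3-x_4,\;x_6),\qquad Q(x)=(x_2-x_3,\;x_4,\;x_6-x_5).
\]
Their fibers are connected $3$-tori, and $P\circ\alpha=-P$, $Q\circ\beta=-Q$. A point is fixed by $\alpha$ when $x_1=x_2$, $x_3=x_4$ and $2x_6=0$. It is fixed by $\beta$ when $x_2=x_3$, $2x_4=0$ and $x_5=x_6$. So the singular locus of $X$ has the four components
\begin{align*}
N_1&=\{0\}\times P^{-1}(0,0,0), & N_2&=\{1\}\times Q^{-1}(0,0,0),\\
N_3&=\{0\}\times P^{-1}(0,0,\tfrac12), & N_4&=\{1\}\times Q^{-1}(0,\tfrac12,0).
\end{align*}
Each $N_j$ is an affine subtorus, so its normal space is constant. Let $B$ be the open ball of radius $3\e$ in this copy of $\R^4$. For small $\e$, the maps $(n,v)\mapsto n+v$ identify the products $N_j\times B$ with disjoint tubular neighborhoods, on which the relevant involution is $(n,v)\mapsto(n,-v)$. Thus $N_j$ has the neighborhood $N_j\times (B/\pm1)$ in $X$.

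\subsection{Resolution}\label{sec:resolution}

The only analytic input is the following result.

\begin{theorem}[{Joyce--Karigiannis \cite[Theorem 1.1 and Remark 4.1]{JK}}]\label{theo:JK}
Let $(M,\varphi)$ be a compact torsion-free $\Gtwo$ manifold, and let $\iota\neq\mathrm{Id}$ be an involution preserving $\varphi$. Suppose that its fixed locus $L$ is non-empty and has a nowhere-vanishing harmonic $1$-form $\lambda$. Give the normal bundle of $L$ the complex structure defined by the cross product with $\lambda^\sharp/|\lambda|$, and let $\wM$ be obtained from $M/\iota$ by blowing up the origin of each normal fiber $\C^2/\pm1$. Then $\wM$ is a compact manifold with a torsion-free $\Gtwo$ structure, and
\[
\pi_1(\wM)\cong\pi_1(M/\iota),\qquad b_k(\wM)=b_k(M/\iota)+b_{k-2}(L).
\]
The holonomy equals $\Gtwo$ if this fundamental group is finite.
\end{theorem}

We apply it to the flat mapping torus $M=(\R\times T^6)/\la\hat\beta\hat\alpha\ra$ and the involution $\iota$ induced by $\hat\alpha$. Then $M/\iota=X$ and $L=N_1\sqcup\dots\sqcup N_4$. We take $\lambda=dx_1$ on each $N_j$. The resulting complex structure on the normal space is constant along $N_j$, so $\wM$ is obtained from $X$ by replacing each $N_j\times(B/\pm1)$ with
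\[
U_j=N_j\times Y,
\]
where $Y$ is the blow-up of $B/\pm1$ at the origin. The exceptional sphere $S\subset Y$ has self-intersection $-2$.

\begin{proposition}\label{prop:holonomy}
The compact manifold $\wM$ is simply connected and carries a metric with holonomy $\Gtwo$.
\end{proposition}

\begin{proof}
By Theorem \ref{theo:JK} we only need $\pi_1(X)=\{1\}$. Write $X=\R^7/\Gamma$, where $\Gamma$ is the discrete group of isometries generated by the translations $\Z^6$ and by $\hat\alpha,\hat\beta$, now viewed as affine maps of $\R^7$. Armstrong's theorem \cite{Ar} says that $\pi_1(\R^7/\Gamma)\cong\Gamma/\Gamma_0$, where $\Gamma_0$ is generated by the elements that have a fixed point.

Clearly $\hat\alpha,\hat\beta\in\Gamma_0$. If $m\in\Z^6$ and $\alpha(m)=-m$, then $(t,x)\mapsto(-t,\alpha(x)+m)$ fixes $(0,m/2)$, so $m\in\Gamma_0$. The same holds if $\beta(m)=-m$, using the point $(1,m/2)$. Now $\alpha$ reverses $e_1-e_2$, $e_3-e_4$, $e_6$, and $\beta$ reverses $e_2-e_3$, $e_4$, $e_5-e_6$. These six vectors generate $\Z^6$, so $\Gamma_0=\Gamma$.
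\end{proof}

\section{Non-formality of the resolution}\label{sec:nonformality}

\subsection{Betti numbers}

This subsection serves only for the second assertion of Theorem \ref{theo:main}.

\begin{proposition}\label{prop:betti}
We have $b_2(\wM)=4$ and $b_3(\wM)=16$.
\end{proposition}

\begin{proof}
The map $f=\beta\alpha$ is $f(z)=(z_2,-iz_1,-iz_3)$ and has order $8$. So $X$ is a finite quotient of $\R/16\Z\times T^6$, and $H^*(X)$ consists of the constant $G$-invariant forms. The eigenvalues of $f$ on $\R^6\otimes\C$ are $e^{\pi ik/4}$ for $k=\pm1,\pm2,\pm3$. As $\alpha f\alpha=f^{-1}$, we can choose corresponding eigenforms $\theta_k$ of degree $1$ with $\alpha^*\theta_k=\theta_{-k}$.

There are no $f$-invariant constant $1$-forms on $T^6$. In degree $2$ the invariants are spanned by the three forms $\theta_k\wedge\theta_{-k}$, on which $\alpha^*=-1$. In degree $3$ they are spanned by $\theta_1\wedge\theta_2\wedge\theta_{-3}$ and $\theta_{-1}\wedge\theta_{-2}\wedge\theta_3$, which $\alpha^*$ exchanges. Since $\hat\alpha^*dt=-dt$, we get $b_2(X)=0$ and $b_3(X)=3+1$. Finally, apply Theorem \ref{theo:JK} with $b_0(L)=4$ and $b_1(L)=12$.
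\end{proof}

\subsection{Linking of the singular tori}

We write $dx_{jk}=dx_j\wedge dx_k$, and similarly for three indices. Let $\vol$ be the standard volume form of $T^3$.

\begin{lem}\label{lem:u}
The constant form
\[
u=(dx_{24}-dx_{34})\wedge dx_6+\tfrac12(dx_{14}+dx_{23})\wedge(dx_5-dx_6)
\]
satisfies $u-\alpha^*u=P^*\vol$ and $u-\beta^*u=Q^*\vol$. It restricts to the volume form $dx_{135}$ on the fibers of $P$, and to zero on the fibers of $Q$.
\end{lem}

\begin{proof}
Substitution gives
\begin{align*}
\alpha^*u&=-(dx_{13}+dx_{34})\wedge dx_6+\tfrac12(dx_{14}+dx_{23})\wedge(dx_5+dx_6),\\
\beta^*u&=\phantom{-}(dx_{24}-dx_{34})\wedge dx_5+\tfrac12(dx_{14}+dx_{23})\wedge(dx_5-dx_6).
\end{align*}
Therefore $u-\alpha^*u=(dx_1-dx_2)\wedge(dx_3-dx_4)\wedge dx_6$ and $u-\beta^*u=(dx_2-dx_3)\wedge dx_4\wedge(dx_6-dx_5)$. On a fiber of $P$ we have $dx_2=dx_1$, $dx_4=dx_3$ and $dx_6=0$. On a fiber of $Q$ we have $dx_4=0$ and $dx_5=dx_6$.
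\end{proof}

By a \emph{bump form at $N_j$} we mean a $4$-form on $X$, supported in $N_j\times(B/\pm1)$, that is pulled back from a compactly supported $\pm1$-invariant form on $B$ with non-zero integral. It is a non-zero multiple of a Thom form of $N_j$. The next statement is the de Rham version of the two facts listed in the introduction.

\begin{proposition}\label{prop:link}
There are bump forms $\upsilon_j$ at $N_j$, $1\leq j\leq 4$, and $3$-forms $\xi,\xi'$ on $X$ such that
\[
d\xi=\upsilon_1+\upsilon_2,\qquad d\xi'=\upsilon_3+\upsilon_4,\qquad \xi|_{N_3}=dx_{135},\qquad \xi|_{N_4}=0.
\]
\end{proposition}

\begin{proof}
Let $\nu$ be a $3$-form on $T^3$ with integral $1$, equal to $\vol$ times an even function supported close to $0$. Then $[\nu]=[\vol]$ and $(-1)^*\nu=-\nu$. Let $h\colon\R\to\R$ be a smooth odd function that equals $1$ on $[\delta,\infty)$, for a small $\delta>0$. Put
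\[
\xi_0=\tfrac12\big(u+\alpha^*u+h(t)\,P^*\nu\big),\qquad \xi_1=\tfrac12\big(u+\beta^*u+h(1-t)\,Q^*\nu\big).
\]
Since $P\circ\alpha=-P$ and $Q\circ\beta=-Q$, the first form is $\hat\alpha$-invariant and the second is $\hat\beta$-invariant. We regard them as forms on $X_0$ and $X_1$ respectively.

On $X_0\cap X_1$ we have $h(t)=h(1-t)=1$. So both forms are pulled back from closed forms on $T^6$ there, and by Lemma \ref{lem:u} both represent the class $[u]$. Write $\xi_1-\xi_0=d\mu$ on $X_0\cap X_1$, and let $g(t)$ equal $0$ near $t=\frac13$ and $1$ near $t=\frac23$. Define $\xi$ as $\xi_0+d(g\mu)$ on $X_0\cap X_1$, as $\xi_0$ on the rest of $X_0$, and as $\xi_1$ on the rest of $X_1$. Then $d\xi=\upsilon_1+\upsilon_2$, where
\[
\upsilon_1=\tfrac12h'(t)\,dt\wedge P^*\nu\ \text{ on } X_0,\qquad \upsilon_2=-\tfrac12h'(1-t)\,dt\wedge Q^*\nu\ \text{ on } X_1,
\]
both extended by zero. On $N_1\times B$, the map $(t,x)\mapsto(t,P(x))$ is the projection to $B$ followed by a linear embedding. Hence, if $\delta$ and the support of $\nu$ are small enough, $\upsilon_1$ is a bump form at $N_1$, with integral $\pm1$ over $B$. Likewise $\upsilon_2$ is a bump form at $N_2$.

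Since $h(0)=0$, while $\alpha$ fixes $N_3$ pointwise and $\beta$ fixes $N_4$ pointwise, we have $\xi|_{N_j}=u|_{N_j}$ for $j=3,4$. Lemma \ref{lem:u} gives the stated restrictions.

To obtain $\xi'$, repeat the construction with $\nu$ translated to $(0,0,\frac12)$ in $\xi_0$ and to $(0,\frac12,0)$ in $\xi_1$. These points have order two, so the translated forms still change sign under $-1$.
\end{proof}

\subsection{A non-zero triple Massey product}

We first move these forms to $\wM$. Let $\tau$ be a Thom form of $S\subset Y$, with compact support in the region $|v|<\e$. Then $\int_Y\tau^2=S\cdot S=-2$. Let $\tau_j$ be the pullback of $\tau$ to $U_j=N_j\times Y$, extended by zero. The $\tau_j$ are closed $2$-forms on $\wM$ with disjoint supports.

\begin{lem}\label{lem:transfer}
There are real numbers $c_1,\dots,c_4$ and a $3$-form $\sigma$ on $\wM$ such that
\[
c_1\tau_1^2+c_2\tau_2^2=d\sigma,\qquad c_3\tau_3^2+c_4\tau_4^2\ \text{ is exact},\qquad \int_{\wM}\sigma\wedge(c_3\tau_3^2+c_4\tau_4^2)\neq0.
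\]
\end{lem}

\begin{proof}
Take a smooth function $\chi\colon[0,3\e)\to[0,1]$ that equals $0$ on $[0,\e]$ and $1$ on $[2\e,3\e)$. Let $\Phi\colon X\to X$ be induced by $(n,v)\mapsto(n,\chi(|v|)v)$ on each $N_j\times B$, and by the identity elsewhere. For any form $\gamma$ on $X$, the form $\Phi^*\gamma$ is the pullback of $\gamma|_{N_j}$ on the region $|v|<\e$ around $N_j$. So it extends from the regular part of $X$ to a smooth form $\widetilde\gamma$ on $\wM$, with the same description on that region. The map $\gamma\mapsto\widetilde\gamma$ commutes with $d$.

We apply this to the forms of Proposition \ref{prop:link}. The form $\widetilde\upsilon_j$ is pulled back to $U_j$ from a compactly supported $4$-form on $Y$. That form has non-zero integral, because $v\mapsto\chi(|v|)v$ is a proper map of $B$ of degree one. Integration identifies $H^4_c(Y)$ with $\R$, and $\int_Y\tau^2\neq0$. Hence
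\[
\widetilde\upsilon_j=c_j\tau_j^2+d\eta_j,
\]
where $c_j\neq0$ and $\eta_j$ has compact support in $U_j$. Put $\sigma=\widetilde\xi-\eta_1-\eta_2$. Then
\[
d\sigma=c_1\tau_1^2+c_2\tau_2^2,\qquad d(\widetilde{\xi'}-\eta_3-\eta_4)=c_3\tau_3^2+c_4\tau_4^2.
\]
For $j=3,4$, the form $\sigma$ agrees with the pullback of $\xi|_{N_j}$ on the support of $\tau_j$. By Fubini's theorem, $\int_{\wM}\sigma\wedge\tau_j^2=\pm2\int_{N_j}\xi$. This is $\pm2$ for $j=3$ and $0$ for $j=4$, so the integral in the statement is $\pm2c_3\neq0$.
\end{proof}

Let $a_1,a_2,a_3$ be closed $2$-forms with $a_1\wedge a_2=d\sigma_{12}$ and $a_2\wedge a_3=d\sigma_{23}$. Their triple Massey product $\la[a_1],[a_2],[a_3]\ra$ is the class of $\sigma_{12}\wedge a_3-a_1\wedge\sigma_{23}$ in $H^5/([a_1]H^3+[a_3]H^3)$. On a formal manifold every such product is zero \cite[Proposition 2.90]{FOT}.

\begin{theorem}\label{theo:massey}
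The product $\la[\tau_3+\tau_4],[\tau_1+\tau_2],[c_1\tau_1+c_2\tau_2]\ra$ is defined and non-zero. In particular, $\wM$ is not formal.
\end{theorem}

\begin{proof}
Call the three forms $a_1,a_2,a_3$, and let $w=c_3\tau_3+c_4\tau_4$. Since the $\tau_j$ have disjoint supports,
\[
a_1\wedge a_2=0,\qquad a_2\wedge a_3=d\sigma,\qquad a_3\wedge w=0,\qquad a_1\wedge w=c_3\tau_3^2+c_4\tau_4^2.
\]
By the first two identities, the product is defined and is represented by $-a_1\wedge\sigma$. By the last two and Lemma \ref{lem:transfer}, multiplication by $[w]$ annihilates $[a_1]H^3+[a_3]H^3$. It does not annihilate $[a_1\wedge\sigma]$, because
\[
\int_{\wM}a_1\wedge\sigma\wedge w=\int_{\wM}\sigma\wedge(c_3\tau_3^2+c_4\tau_4^2)\neq0.\qedhere
\]
\end{proof}

Theorem \ref{theo:main} follows from Proposition \ref{prop:holonomy}, Proposition \ref{prop:betti} and Theorem \ref{theo:massey}.

\end{document}
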